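\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\mcE{\mathcal{E}}
\def\mcC{\mathcal{C}}
\def\mcN{\mathcal{N}}
\def\mfE{\mathfrak{E}}
\def\n{\mathfrak{n}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\LIM}{LIM}

\numberwithin{equation}{section}

\begin{document}
\title[Classification of $p$-energies]{Classification of $p$-energies on self-similar sets of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the self-similar $p$-energies, $1<p<\infty$, on connected self-similar sets of finite type, assuming neither symmetry nor finite ramification. Suppose that one such energy satisfies Poincar\'e and cutoff inequalities. Then there are finitely many finite-dimensional spaces $V_i$ of functions, each with a compact group $G_i$, such that the energies with the same factors and a Poincar\'e inequality correspond bijectively, by restriction, to the tuples of $G_i$-invariant norms. This covers all generalized Sierpinski carpets for all $p$, and all regular energies. It gives a necessary and sufficient condition for uniqueness, and shows that the self-similar Dirichlet forms make up a finite-dimensional symmetric cone. In conformal dimension less than two, the regular $p$-energies make up an orthant.
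\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper, we ask how many $p$-energies ($1<p<\infty$) a self-similar set can carry. The model case is the cube $[0,1]^d$, viewed as the union of $2^d$ copies of itself. For each norm $\n$ on $\R^d$, the functional
\[\mcE(f)=\int_{[0,1]^d}\n(\nabla f)^p\,dx\]
satisfies the self-similar identity $\mcE(f)=2^{p-d}\sum_i\mcE(f\circ F_i)$, and it can be read off from its values on the linear functions. We will show that the same picture holds on fractals, once the linear functions are replaced by finitely many suitable finite-dimensional spaces.

Much is known about existence. For $p=2$, see \cite{Ki1,Sa} for post critically finite (p.c.f.) sets and \cite{BB,KZ} for carpets. For general $p$, Herman, Peirone and Strichartz \cite{HPS} treated the Sierpinski gasket, and Cao, Gu and Qiu \cite{CGQ} extended Sabot's existence criterion to p.c.f. sets. Infinitely ramified sets were treated in \cite{Ki2,Sh,MS}, and Murugan \cite{Mu} has now covered every generalized Sierpinski carpet and every $p$.

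Less is known about the set of all energies. For $p=2$ on p.c.f. sets the problem is finite-dimensional. Metz \cite{Me} found that uniqueness fails on the Vicsek set, Sabot \cite{Sa} gave a sufficient condition for it, and Peirone \cite{Pe} a necessary and sufficient one. On carpets, symmetric Dirichlet forms are unique by Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} and by Cao and Qiu \cite{CQ}. Their proofs subtract one form from another. For $p\neq2$ this may destroy convexity, and for that reason uniqueness was left open in \cite{CGQ} even on the gasket. The result closest to ours is due to Yang \cite{Y2}, who proved that the symmetric self-similar $p$-energy on the standard planar carpet is unique, by showing that it has index one and obeys a zero-one law. See also \cite{CJQ} for homogenization on nested fractals. As far as we know, the self-similar energies on a general infinitely ramified set have not been described before, even for $p=2$.

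Our main result, Theorem \ref{thm41}, gives such a description for sets of finite type. Let $\mfE$ be the set of self-similar $p$-energies with given renormalization factors that satisfy a Poincar\'e inequality. Assume that one of them is regular, or more generally satisfies a compactness condition (\textbf{C}). We find finite-dimensional spaces $V_1,\dots,V_m$ and compact groups $G_i\subset GL(V_i)$ such that restriction is a bijection
\[\mfE\ \longrightarrow\ \prod_{i=1}^m\big\{G_i\text{-invariant norms on }V_i\big\}.\]
So the energy is unique up to a constant exactly when $m=1$ and $G_1$ is transitive on rays. In the regular case we also prove that $\dim V_i$ is at most the Ahlfors regular conformal dimension. On a planar set of finite type and dimension less than two, for instance, the regular energies are therefore the positive combinations of finitely many mutually singular ones.

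We do not study existence, and we do not compute $m$, $V_i$ and $G_i$ for a given carpet. In particular, for $p\ne2$ we reduce the uniqueness problem on higher-dimensional carpets to these data, but we do not settle it.

The idea is to zoom in on a function along a word chosen at random according to its energy. This goes back to Kusuoka \cite{Ku}, and was used by Hino \cite{Hi} to bound martingale dimensions. That generic blow-ups are energy minimizing is Cheeger's idea \cite{Ch}. We blow up finite-dimensional spaces of functions, for all self-similar energies at once, and call the limits \emph{flats}. They are analogous to the dark subspaces of Maassen and K\"ummerer \cite{MK}, and our groups to those used by Benoist, Pellegrini and Szczepanek \cite{BPS} to classify invariant measures of quantum trajectories. Those works concern finite-dimensional Hilbert spaces. Here the space is an infinite-dimensional Banach space, and finite dimension is replaced by a tightness property of blow-ups. No difference of two energies is ever formed.

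The paper is arranged as follows. Sections \ref{sec2} and \ref{sec3} introduce self-similar $p$-energies and sets of finite type, and turn the problem into one about norms on a fixed Banach space. In Section \ref{sec4} we state the classification and solve the Banach space problem under a tightness condition (\textbf{T}). In Section \ref{sec5} we verify (\textbf{T}). Section \ref{sec6} bounds the dimension of flats, and Section \ref{sec7} gives examples. Appendix \ref{appA} checks our hypotheses for regular energies and for carpets.\vspace{0.2cm}

Throughout, $p\in(1,\infty)$ is fixed and $\Osc(f)=\sup f-\inf f$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the functions and words involved, and $a\asymp b$ if also $b\lesssim a$.

\section{Self-similar $p$-energies}\label{sec2}
In this section, we define the energies to be classified and collect their first properties.

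Let $F_1,\dots,F_N$ be contractive similitudes of $\R^d$. We assume that their attractor $K$ is connected and is not a point. Let $W_n$ be the set of words of length $n$ in the letters $1,\dots,N$, and let $\Sigma$ be the set of infinite words, with shift $\tau$ and coding map $\pi:\Sigma\to K$. We write $[\omega]_n$ for the first $n$ letters of $\omega$. For $w\in W_n$ and $B\subset\Sigma$, put
\[F_w=F_{w_1}\circ\cdots\circ F_{w_n},\quad K_w=F_wK,\quad wB=\{w\omega:\omega\in B\},\quad \Sigma_w=w\Sigma,\]
and fix a point $z_w\in K_w$. We also fix positive renormalization factors $r_1,\dots,r_N$, and put $r_w=r_{w_1}\cdots r_{w_n}$.

\begin{definition}\label{def21}
A self-similar $p$-energy is a functional $\mcE:C(K)\to[0,\infty]$, with domain $\mcC=\{\mcE<\infty\}$, that satisfies the following.

\noindent(i). $\mcC$ is a dense subspace of $C(K)$, and $\mcE^{1/p}$ is a seminorm on $\mcC$ that vanishes exactly on the constants.

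\noindent(ii). $\mcE(\varphi\circ f)\le\Lip(\varphi)^p\mcE(f)$ for $f\in\mcC$ and Lipschitz $\varphi:\R\to\R$.

\noindent(iii). $\mcE$ is lower semicontinuous under uniform convergence.

\noindent(iv). $\mcE(f)=\sum_{i=1}^Nr_i^{-1}\mcE(f\circ F_i)$ for all $f\in C(K)$.
\end{definition}

By (i) and (ii), two disjoint compact subsets of $K$ can be separated by a $[0,1]$-valued function in $\mcC$. By (iv), a continuous function is in $\mcC$ as soon as $f\circ F_w\in\mcC$ for all $w\in W_n$.

Let $X$ be the completion of $\mcC/\text{constants}$ under the norm $\|f\|=\mcE(f)^{1/p}$. The operators $A_if=r_i^{-1/p}f\circ F_i$ extend to $X$, and
\begin{equation}\label{eqn21}
\|x\|^p=\sum_{i=1}^N\|A_ix\|^p,\qquad\forall x\in X.
\end{equation}
Put $A_w=A_{w_n}\cdots A_{w_1}$. The next definition and lemma use nothing but \eqref{eqn21}.

\begin{definition}\label{def22}
Let $\mcN$ be the set of continuous seminorms $\n$ on $X$ such that $\n(x)^p=\sum_i\n(A_ix)^p$ for all $x$. For $\n\in\mcN$ and $x\in X$, let $\mu^\n_x$ be the Borel measure on $\Sigma$ with $\mu_x^\n(\Sigma_w)=\n(A_wx)^p$. When $\n=\|\cdot\|$, we write $\mu_x$.
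\end{definition}

\begin{lemma}\label{lemma23}
Let $\n\in\mcN$, and let $B\subset \Sigma$ be a Borel set.

(a). $x\mapsto\mu^\n_x(B)^{1/p}$ is a continuous seminorm, and $\mu_x^\n\le C^p\mu_x$ if $\n\le C\|\cdot\|$.

(b). $\mu^\n_x(wB)=\mu^\n_{A_wx}(B)$ for every word $w$.
\end{lemma}
\begin{proof}
For finite unions of cylinders, this follows from the definition and Minkowski's inequality. The general case follows by the monotone class theorem.
\end{proof}

The \emph{energy measure} of $f\in\mcC$ is $\Gamma(f)=\pi_*\mu_f$. We will use the following form of the chain rule.

\begin{lemma}\label{lemma24}
The domain $\mcC$ is an algebra, and
\begin{equation}\label{eqn22}
\|fg\|\le2\big(\|f\|_\infty\|g\|+\|g\|_\infty\|f\|\big).
\end{equation}
For $f=(f_1,\dots,f_k)\in\mcC^k$ and a polynomial $\psi$, there are numbers $\varepsilon_n\to0$ such that
\begin{equation}\label{eqn23}
\big\|A_w\big(\psi(f)-\nabla\psi(f(z_w))\cdot f\big)\big\|\le\varepsilon_n\sum_{j=1}^k\|A_wf_j\|,\qquad\forall w\in W_n.
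\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eqn22}, apply (ii) to the two squares in $4fg=(tf+g/t)^2-(tf-g/t)^2$, with $t^2=\|g\|_\infty/\|f\|_\infty$. In \eqref{eqn23}, the function in parentheses is a constant plus a combination, with bounded coefficients, of monomials of degree at least two in the $f_j-f_j(z_w)$. These differences are uniformly small on $K_w$, so \eqref{eqn22} gives the bound.
\end{proof}

\section{Self-similar sets of finite type}\label{sec3}
In this section, we introduce our hypotheses, and show that the energies in question are the equivalent norms in $\mcN$.

Write $v\sim w$ if $v,w$ have the same length and $K_v\cap K_w\neq\emptyset$.\vspace{0.2cm}

\noindent(\textbf{F}). The $F_i$ have a common contraction ratio $\ell$ and satisfy the open set condition, and the set $\{(F_w^{-1}\circ F_v,\ r_v/r_w):v\sim w\}$ is finite.\vspace{0.2cm}

We assume (\textbf{F}) for the rest of this section. It holds, for example, when the $F_i$ map a cube by homotheties onto some cubes of a regular subdivision and the $r_i$ are equal.

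Let $J_R(w)$ be the set of words joined to $w$ by a chain of at most $R$ steps of $\sim$, and let $U_R(w)$ be the union of their cells. By (\textbf{F}), $\#J_R(w)$ is bounded for each $R$, and $r_v\asymp r_w$ for $v\in J_R(w)$. For a set $J$ of words of one length, put
\[\mcE_J(f)=\sum_{v\in J}r_v^{-1}\mcE(f\circ F_v).\]

The \emph{type} of $w$ is the set $\{(F_w^{-1}\circ F_v,r_v/r_w):v\in J_2(w)\}$. There are finitely many types. If $w$ and $w'$ have the same type, then the similitude $S=F_{w'}\circ F_w^{-1}$ matches the cells of $J_2(w)$ with those of $J_2(w')$, and the cells of $J_1(w)$ with those of $J_1(w')$.

We say that $\varphi\in\mcC$ is \emph{localized at $w$} if it vanishes outside the open set
\[O_w=K\setminus\bigcup\{K_v:|v|=|w|,\ v\notin J_1(w)\},\]
which satisfies $K_w\subset O_w\subset U_1(w)$. A cell that meets $U_1(w)$ belongs to $J_2(w)$, so $SO_w=O_{w'}$. Hence $\varphi\circ S^{-1}$, extended by zero from $U_1(w')$, is in $\mcC$ and is localized at $w'$. We call this \emph{transplanting} $\varphi$.

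Let $\mathsf m$ be the self-similar probability measure on $K$ with equal weights, and put $\bar f_w=\int f\circ F_w\,d\mathsf m$. We consider three conditions on a self-similar $p$-energy $\mcE$. The first is a Poincar\'e inequality for neighboring cells.\vspace{0.2cm}

\noindent(\textbf{P}). There is $R\ge1$ such that $|\bar f_v-\bar f_w|^p\lesssim r_w\mcE_{J_R(w)}(f)$ for all $f\in\mcC$ and $v\sim w$.\vspace{0.2cm}

\noindent(\textbf{C}). (C1) The set $\{f\in\mcC:\mcE(f)\le1,\ \int f\,d\mathsf m=0\}$ is precompact in $L^p(K,\mathsf m)$.

\noindent(C2) For every compact set $H$, open set $O\supset H$ and $\varepsilon>0$, there is $C>0$ with the following property. For each $f\in\mcC$ there is $\eta\in\mcC$ with $0\le\eta\le1$, $\eta=1$ on $H$, $\supp\eta\subset O$, and
\[\int|f|^p\,d\Gamma(\eta)\le\varepsilon\,\Gamma(f)(O)+C\int_O|f|^p\,d\mathsf m.\]

\noindent(\textbf{R}). $\mcE$ is \emph{regular}, that is, all $r_i<1$ and $\Osc(f)\lesssim\mcE(f)^{1/p}$.\vspace{0.2cm}

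\noindent\textbf{Remark.} Condition (\textbf{R}) implies (\textbf{P}) and (\textbf{C}). On every generalized Sierpinski carpet, for every $p$, there is an energy with (\textbf{P}) and (\textbf{C}). See Appendix \ref{appA}.\vspace{0.2cm}

We denote by $\mfE$ the set of all self-similar $p$-energies, with the factors $r_i$, that satisfy (\textbf{P}).

\begin{lemma}\label{lemma31}
Let $\mcE$ be a self-similar $p$-energy. For each $n$ there is a partition of unity $\{\psi_w\}_{w\in W_n}$, with $\psi_w\geq0$ localized at $w$, such that for all real numbers $a_w$,
\begin{equation}\label{eqn31}
\mcE\Big(\sum_{v\in W_n}a_v\psi_v\circ F_w\Big)\lesssim\sum_{v\sim w}|a_v-a_w|^p,\qquad\forall w\in W_n.
\end{equation}
\end{lemma}
\begin{proof}
For one word $w$ of each type, choose a $[0,1]$-valued $\eta_w$ that is localized at $w$ and equals $1$ on $K_w$. Transplant these to all other words. Then $\mcE(\eta_v\circ F_w)\lesssim1$ for $v,w\in W_n$, and $1\le\sum_{v\in W_n}\eta_v\lesssim1$. Put $\psi_w=\eta_w/\sum_v\eta_v$. By \eqref{eqn22} and Definition \ref{def21} (ii), $\mcE(\psi_v\circ F_w)\lesssim1$. On $K_w$ we have $\sum_va_v\psi_v=a_w+\sum_{v\sim w}(a_v-a_w)\psi_v$, and \eqref{eqn31} follows.
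\end{proof}

We will need uniform convexity in the following form.\vspace{0.2cm}

\noindent(\textbf{U}). For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that, for all $f,g\in\mcC$,
\[\mcE(f-g)\le\varepsilon\big(\mcE(f)+\mcE(g)\big)+C_\varepsilon\Big(\mcE(f)+\mcE(g)-2\mcE\big(\tfrac{f+g}2\big)\Big).\]

\begin{proposition}\label{prop32}
Let $\mcE\in\mfE$.

(a). All members of $\mfE$ have the same domain and are comparable. Each of (\textbf{C}) and (\textbf{R}) holds for all of them or for none.

(b). $X$ is reflexive and separable. The map $\mcE'\mapsto(\mcE')^{1/p}$ is a bijection from $\mfE$ onto the set of $\n\in\mcN$ that are equivalent to $\|\cdot\|$.

(c). Some member of $\mfE$ satisfies (\textbf{U}).
\end{proposition}
\begin{proof}
(a). Put $E_n(f)=\sum_{v\sim w\in W_n}r_w^{-1}|\bar f_v-\bar f_w|^p$. By (\textbf{P}), $E_n(f)\lesssim\mcE(f)$. For $f\in C(K)$, the functions $g_n=\sum_{w\in W_n}\bar f_w\psi_w$ converge uniformly to $f$, and $\mcE(g_n)\lesssim E_n(f)$ by \eqref{eqn31}. Lower semicontinuity gives
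\begin{equation}\label{eqn32}
\sup_nE_n(f)\lesssim\mcE(f)\lesssim\liminf_{n\to\infty}E_n(f),\qquad\forall f\in C(K).
\end{equation}
As $E_n$ does not depend on $\mcE$, any two members of $\mfE$ are comparable. Their energy measures are then comparable by Lemma \ref{lemma23}, and (a) follows.

(b) and (c). Let $\LIM$ be a Banach limit. Define
\[|f|_*^p=\LIM_nE_n(f),\qquad \n_*(x)^p=\LIM_n\sum_{w\in W_n}|A_wx|_*^p.\]
By \eqref{eqn32}, $|\cdot|_*$ extends to an equivalent norm on $X$. Hence $\n_*$ is an equivalent norm too, and $\n_*\in\mcN$ by the shift invariance of $\LIM$. The inequality in (\textbf{U}) holds for the function $|t|^p$ on $\R$, by strict convexity and homogeneity, and it is preserved by sums and Banach limits. So $\n_*^p$ satisfies it. In particular, $X$ is reflexive.

Next we note the following fact.
\begin{equation}\label{eqn33}
\begin{gathered}
\text{If $f_j\to f$ uniformly and $\sup_j\|f_j\|<\infty$, then $f\in\mcC$,}\\
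\text{and there are convex combinations $g_j$ of $f_j,f_{j+1},\dots$ with $\|g_j-f\|\to0$.}
\end{gathered}
\end{equation}
Indeed, by reflexivity and Mazur's lemma we can choose the $g_j$ to be Cauchy in $X$. They converge uniformly to $f$, so $\|g_j-f\|\le\liminf_l\|g_j-g_l\|\to0$. Each set $\{\mcE\le n\}$ is separable in the uniform norm, so \eqref{eqn33} shows that $X$ is separable.

By (a), every $\mcE'\in\mfE$ defines an equivalent norm in $\mcN$. Conversely, let $\n\in\mcN$ be an equivalent norm. Put $\mcE'=\n^p$ on $\mcC$ and $\mcE'=\infty$ elsewhere. Properties (i), (iv) and (\textbf{P}) are clear, and (iii) follows from \eqref{eqn33}. For (ii), let $f\in\mcC$, and first let $\varphi$ be $C^1$. For $w\in W_n$, the function $t\mapsto\varphi(t)-\varphi'(f(z_w))t$ is $\varepsilon_n$-Lipschitz on the interval $f(K_w)$, where $\varepsilon_n\to0$. Thus
\[\n\big(A_w(\varphi\circ f)\big)\le\Lip(\varphi)\,\n(A_wf)+C\varepsilon_n\|A_wf\|.\]
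Take the $\ell^p$ norm over $w\in W_n$ and let $n\to\infty$. This gives (ii) for $\varphi$, and mollification and (iii) give it for all Lipschitz functions. So $\mcE'\in\mfE$. Taking $\n=\n_*$ proves (c).
\end{proof}

\section{The classification}\label{sec4}
In this section, we state the main theorem and prove its functional analytic part. We regard each energy in $\mfE$ as defined on $X$.

\begin{theorem}\label{thm41}
Assume (\textbf{F}), and that some self-similar $p$-energy satisfies (\textbf{P}) and (\textbf{C}). Then there are $m\ge1$, nonzero finite-dimensional subspaces $V_1,\dots,V_m$ of $X$, and compact groups $G_i\subset GL(V_i)$ containing $-I$, such that
\[\mcE\longmapsto\big(\mcE^{1/p}|_{V_1},\dots,\mcE^{1/p}|_{V_m}\big)\]
is a bijection from $\mfE$ onto the set of $m$-tuples whose $i$-th entry is a $G_i$-invariant norm on $V_i$. For $\mcE,\mcE'\in\mfE$, we have $\mcE\le\mcE'$ if and only if this holds on every $V_i$.

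If $p=2$, then $\mcE$ is a quadratic form if and only if its restrictions to the $V_i$ are.
\end{theorem}

\noindent\textbf{Remark.} If (\textbf{F}) holds and one regular energy exists, then the theorem applies, and $\mfE$ is the set of all regular self-similar $p$-energies with the factors $r_i$.\vspace{0.2cm}

We call $G_i$ \emph{transitive} if it acts transitively on the rays of $V_i$. This is automatic when $\dim V_i=1$.

\begin{corollary}\label{coro42}
Under the assumptions of Theorem \ref{thm41}, the following hold.

(a). The energy in $\mfE$ is unique up to a constant factor if and only if $m=1$ and $G_1$ is transitive.

(b). If all $G_i$ are transitive, then there are $\n_1,\dots,\n_m\in\mcN$, with mutually singular measures, such that
\[\mfE=\Big\{\sum_{i=1}^mc_i\n_i^p:c_1,\dots,c_m>0\Big\}.\]
Otherwise $\mfE$ spans an infinite-dimensional space.

(c). Let $p=2$. The quadratic members of $\mfE$, that is, the self-similar Dirichlet forms, make up a cone linearly isomorphic to a finite product of cones of positive definite Hermitian matrices over $\R$, $\mathbb C$ or $\mathbb H$.
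\end{corollary}

Theorem \ref{thm41} and Corollary \ref{coro42} will be proved at the end of Section \ref{sec5}. For the rest of this section, $X\ne\{0\}$ is any separable Banach space, and the $A_i$ are any linear operators satisfying \eqref{eqn21}. We assume the following tightness condition.\vspace{0.2cm}

\noindent(\textbf{T}). For every $\delta>0$ there is a finite set $Y\subset X$ such that
\[\limsup_{n\to\infty}\sum_{w\in W_n}\dist\big(A_wx,\|A_wx\|Y\big)^p\le\delta\|x\|^p,\qquad\forall x\in X.\]

\begin{theorem}\label{thm43}
Assume (\textbf{T}). There are nonzero finite-dimensional subspaces $V_1,\dots,V_m$ of $X$, and compact groups $G_i\subset GL(V_i)$ containing $-I$, such that restriction is a bijection
\[\mcN\longrightarrow\prod_{i=1}^m\{G_i\text{-invariant seminorms on }V_i\}.\]
We have $\n\le\n'$ if and only if this holds on every $V_i$. If $p=2$, then $\n^2$ is quadratic if and only if its restrictions are.
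\end{theorem}

Fix a dense sequence $x_j$ in the unit sphere of $X$, and put $\lambda=\sum_j2^{-j}\mu_{x_j}$. By Lemma \ref{lemma23} (a), $\mu^\n_x\ll\lambda$ for all $\n$ and $x$.

\subsection{Flats}
\begin{definition}\label{def44}
A nonzero finite-dimensional subspace $V\subset X$ is a flat if there is a probability measure $\mu_V$ on $\Sigma$ such that
\[\mu_v^\n=\n(v)^p\mu_V,\qquad\forall v\in V,\ \n\in\mcN.\]
\end{definition}

Let $V$ be a flat. We call a word $w$ \emph{admissible} if $\mu_V(\Sigma_w)>0$, and then put
\[T_w=\mu_V(\Sigma_w)^{-1/p}A_w|_V,\qquad\nu_w(B)=\frac{\mu_V(wB)}{\mu_V(\Sigma_w)}.\]
The map $T_w:V\to X$ preserves every $\n\in\mcN$, and $T_wV$ is a flat with measure $\nu_w$. Let $\lambda_V$ be a finite measure obtained by summing all the $\nu_w$ with positive weights. Two flats $V,V'$ are \emph{disjoint} if $\lambda_V\perp\lambda_{V'}$.

\begin{lemma}\label{lemma45}
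There is $M<\infty$ such that $\sum_i\dim V_i\le M$ for every family of pairwise disjoint flats $V_i$.
\end{lemma}
\begin{proof}
Take $Y$ from (\textbf{T}) with $\delta=4^{-p}/3$. Let $V$ be a flat of dimension $k$. By Riesz's lemma, it contains $k$ unit vectors at mutual distances at least $1$. For each such vector $v$ and all large $n$, Chebyshev's inequality shows that the words $w\in W_n$ with $\dist(T_wv,Y)\ge1/4$ have $\mu_V$-probability at most $1/2$. So there is an admissible $w$ for which at least $k/2$ of the vectors $T_wv$ are within distance $1/4$ of $Y$. They are still at mutual distances at least $1$.

Do this for each $V_i$. Two unit vectors $x,y$ obtained from different flats have mutually singular measures. If $\mu_x(B)=1$ and $\mu_y(B)=0$, then $\|x-y\|\ge\mu_{x-y}(B)^{1/p}\ge1$. Thus no two of the chosen vectors are within $1/4$ of the same point of $Y$, and $\sum_i\dim V_i\le2\#Y$.
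\end{proof}

The next lemma says that blow-ups at almost every point are flats.

\begin{lemma}\label{lemma46}
Let $E\subset X$ be a subspace with basis $e_1,\dots,e_k$, $k\geq1$. Put $\mu=\sum_j\mu_{e_j}$ and
\[L_n^\omega=\mu(\Sigma_{[\omega]_n})^{-1/p}A_{[\omega]_n}|_E.\]
Let $B\subset\Sigma$ be a Borel set with $\tau B\subset B$. For $\mu$-a.e. $\omega$, some subsequence of $L_n^\omega$ converges to a linear map $L:E\to X$ with the following properties.

(a). $LE$ is a flat.

(b). $\|L_n^\omega x\|\to\|Lx\|$ for all $x\in E$, along the full sequence.

(c). If $\omega\in B$, then $\mu_{LE}(B)=1$.
\end{lemma}
\begin{proof}
\textit{Convergence.} Take $Y_l$ from (\textbf{T}) with $\delta=2^{-l(p+1)-1}$, and let $H_l=\{ty:0\le t\le1,\ y\in Y_l\}$, a compact set. Note that $\|L_n^\omega e_j\|\le1$. By Chebyshev's inequality, there are $n_1<n_2<\cdots$ such that
\[\mu\big\{\omega:\dist(L^\omega_{n_s}e_j,H_l)>2^{-l}\big\}\le2^{-l}\|e_j\|^p,\qquad 1\le l\le s,\ 1\le j\le k.\]
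Fix $l_0$. Let $\Omega_s$ be the set of $\omega$ with $\dist(L^\omega_{n_s}e_j,H_l)\le2^{-l}$ for all $j$ and all $l_0\le l\le s$. Its complement has measure at most $2^{1-l_0}\mu(\Sigma)$. By Fatou's lemma, so does the set of $\omega$ lying in only finitely many $\Omega_s$. For any other $\omega$, the vectors $L_{n_s}^\omega e_j$ with $\omega\in\Omega_s$ form a totally bounded set. Since $l_0$ is arbitrary, a convergent subsequence exists for a.e. $\omega$.

\textit{Flatness.} Since $X$ is separable, the set $\{\n\in\mcN:\n\le\|\cdot\|\}$ has a countable subset $\mcN_0$, containing $\|\cdot\|$, that is dense for pointwise convergence. Let $E_0$ be the rational span of the $e_j$. Consider the countably many functions $g=d\mu^\n_x/d\mu$, with $\n\in\mcN_0$ and $x\in E_0$, together with $g=1_B$. By martingale convergence, a.e. $\omega$ satisfies, for all of them,
\begin{equation}\label{eqn41}
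\frac1{\mu(\Sigma_{[\omega]_n})}\int_{\Sigma_{[\omega]_n}}|g-g(\omega)|\,d\mu\to0.
\end{equation}
Fix such an $\omega$ and a limit $L$. Put
\[\mu_n=\sum_j\mu_{L_n^\omega e_j}=\frac{\mu([\omega]_n\,\cdot\,)}{\mu(\Sigma_{[\omega]_n})},\qquad\mu_\infty=\sum_j\mu_{Le_j}.\]
By Lemma \ref{lemma23}, $\mu_n\to\mu_\infty$ on each Borel set along the subsequence. So $\mu_\infty$ is a probability measure and $L\neq0$.

For $g=d\mu^\n_x/d\mu$, \eqref{eqn41} says that $\mu^\n_{L_n^\omega x}-g(\omega)\mu_n\to0$ in total variation. Hence $\mu^\n_{Lx}=g(\omega)\mu_\infty$. Comparing total masses, $g(\omega)=\n(Lx)^p=\lim_n\n(L_n^\omega x)^p$. Thus
\[\n(A_wLx)^p=\n(Lx)^p\mu_\infty(\Sigma_w)\quad\text{for all words }w.\]
By density and scaling, this extends to all $x\in E$ and $\n\in\mcN$, which proves (a). Part (b) holds on $E_0$, and extends to $E$ because the $L_n^\omega$ are uniformly bounded.

Finally, $\tau B\subset B$ implies $B\cap\Sigma_w\subset wB$ for every $w$. If $\omega\in B$, then \eqref{eqn41} with $g=1_B$ gives $\mu_n(B)\to1$, which proves (c).
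\end{proof}

By Lemmas \ref{lemma45} and \ref{lemma46}, flats exist and have bounded dimension. Let $V_1$ be a flat of the largest dimension. Given $V_1,\dots,V_{i-1}$, let $V_i$ have the largest dimension among the flats disjoint from all of them. By Lemma \ref{lemma45} this process stops, so we obtain $V_1,\dots,V_m$ such that
\begin{equation}\label{eqn42}
\text{no flat is disjoint from all of }V_1,\dots,V_m.
\end{equation}

\subsection{Differentiation along a flat}
Fix $i$, and use the notations $T_w,\nu_w$ for the flat $V_i$. For admissible $w$, let $S_w=\{d\nu_w/d\lambda>0\}$.

\begin{lemma}\label{lemma47}
Let $w$ be admissible and $x\in X$. For $\nu_w$-a.e. $\omega$ there is a unique vector $D_wx(\omega)\in V_i$ such that
\begin{equation}\label{eqn43}
\big\|A_{[\omega]_n}\big(x-T_wD_wx(\omega)\big)\big\|^p=o\big(\nu_w(\Sigma_{[\omega]_n})\big),\qquad n\to\infty.
\end{equation}
The function $D_wx$ is measurable, it depends linearly on $x$, and
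\begin{equation}\label{eqn44}
\mu_x^\n=\n(D_wx)^p\,\nu_w\quad\text{on }S_w,\qquad\forall\n\in\mcN.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma46} to $E=T_wV_i+\R x$. We have $\nu_w\ll\mu$. So for $\nu_w$-a.e. $\omega$ the conclusion of that lemma holds, and the ratio $c_n=\nu_w(\Sigma_{[\omega]_n})/\mu(\Sigma_{[\omega]_n})$ has a finite positive limit. Since
\[L_n^\omega T_w=c_n^{1/p}T_{w[\omega]_n},\]
the map $L$ is injective on $T_wV_i$.

Moreover, the flat $LE$ contains a unit vector $y$ that is a limit of vectors $T_{w[\omega]_n}v$ with $v\in V_i$. By Lemma \ref{lemma23} (a), $\mu_{A_uy}\ll\lambda_{V_i}$ for each word $u$, that is, $\lambda_{LE}\ll\lambda_{V_i}$. Hence $LE$ is disjoint from $V_1,\dots,V_{i-1}$. By the choice of $V_i$, $\dim LE\le\dim V_i$, and therefore $LE=LT_wV_i$. Choose $v\in V_i$ with $L(x-T_wv)=0$. By Lemma \ref{lemma46} (b), $D_wx(\omega)=v$ satisfies \eqref{eqn43}.

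For all $v\in V_i$ and $\n\in\mcN$ we have
\begin{equation}\label{eqn45}
\n(A_{[\omega]_n}T_wv)^p=\n(v)^p\,\nu_w(\Sigma_{[\omega]_n}).
\end{equation}
This gives uniqueness, and hence linearity. It also shows that $D_wx(\omega)$ is the limit of minimizers of $v\mapsto\|A_{[\omega]_n}(x-T_wv)\|$. These can be chosen to depend only on $[\omega]_n$, so $D_wx$ is measurable.

By \eqref{eqn43} and \eqref{eqn45}, $\mu_x^\n(\Sigma_{[\omega]_n})/\nu_w(\Sigma_{[\omega]_n})\to\n(D_wx(\omega))^p$ for $\nu_w$-a.e. $\omega$. The limit is the density of the part of $\mu_x^\n$ that is absolutely continuous with respect to $\nu_w$. On $S_w$ we have $\mu_x^\n\ll\lambda\ll\nu_w$, which proves \eqref{eqn44}.
\end{proof}

\begin{definition}\label{def48}
Let $G_i$ be the closed group generated by $-I$ and by all linear isometries $g$ of $V_i$ for which there are admissible words $u_n,u_n'$ with $\|T_{u_n}-T_{u_n'}g\|\to0$.
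\end{definition}

The group $G_i$ is compact. Since the maps $T_u$ preserve every $\n\in\mcN$, each restriction $\n|_{V_i}$ is $G_i$-invariant.

\begin{lemma}\label{lemma49}
Let $\n_i$ be a $G_i$-invariant seminorm on $V_i$, and let $w,w'$ be admissible. Then for every $x\in X$,
\[\n_i(D_wx)^p\,\nu_w=\n_i(D_{w'}x)^p\,\nu_{w'}\quad\text{on }S_w\cap S_{w'}.\]
\end{lemma}
\begin{proof}
For $\lambda$-a.e. $\omega\in S_w\cap S_{w'}$, the ratio $\nu_{w'}(\Sigma_{[\omega]_n})/\nu_w(\Sigma_{[\omega]_n})$ tends to $c=\frac{d\nu_{w'}}{d\nu_w}(\omega)\in(0,\infty)$. Define a linear map $g:V_i\to V_i$ by $gv=c^{1/p}D_{w'}(T_wv)(\omega)$ on a basis. By \eqref{eqn43} for $w'$, applied to the vectors $T_wv$,
\[\|T_{w[\omega]_n}-T_{w'[\omega]_n}g\|\to0.\]
So $g$ is an isometry and belongs to $G_i$. The same relation and the uniqueness in Lemma \ref{lemma47} give $D_{w'}x(\omega)=c^{-1/p}gD_wx(\omega)$. The lemma follows.
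\end{proof}

\subsection{Proof of Theorem \ref{thm43}}
Let $S^i$ be the union of the sets $S_w$ belonging to $V_i$, and let $S=\bigcup_iS^i$. The measure $\lambda_{V_i}$ is equivalent to $\lambda|_{S^i}$, so the $S^i$ are disjoint up to $\lambda$-null sets.\vspace{0.2cm}

\noindent\textit{Claim. The sets $uS$, where $u$ runs over all words, cover $\Sigma$ up to a $\lambda$-null set.}\vspace{0.2cm}

The uncovered set is $B=\{\omega:\tau^n\omega\notin S\text{ for all }n\ge0\}$, and $\tau B\subset B$. Suppose that $\mu_x(B)>0$ for some $x$. Lemma \ref{lemma46}, with $E=\R x$, gives a flat $V$ with $\mu_V(B)=1$. Since $B\cap\Sigma_u\subset uB$ for all $u$, the measure $\lambda_V$ is carried by $B$ as well. But $B\cap S=\emptyset$, which contradicts \eqref{eqn42}. This proves the Claim.\vspace{0.2cm}

\textit{Injectivity and order.} Suppose that $\n\le\n'$ on every $V_i$. By \eqref{eqn44}, $\mu_x^\n\le\mu_x^{\n'}$ on $S$ for every $x$. Applying this to $A_ux$ and using Lemma \ref{lemma23} (b), we get the same inequality on $uS$. By the Claim it holds on $\Sigma$, so $\n\le\n'$.

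\textit{Surjectivity.} Let $\n_i$ be a $G_i$-invariant seminorm on $V_i$, $1\le i\le m$. By Lemma \ref{lemma49}, for each $x$ there is a measure $\kappa_x$ carried by $S$ such that
\[\kappa_x=\n_i(D_wx)^p\,\nu_w\quad\text{on each set $S_w$ belonging to $V_i$}.\]
The function $x\mapsto\kappa_x(\Sigma)^{1/p}$ is a seminorm, and $\kappa_x\lesssim\mu_x$ by \eqref{eqn44}. We show that
\begin{equation}\label{eqn46}
\kappa_x(\Sigma)\le\sum_{a=1}^N\kappa_{A_ax}(\Sigma).
\end{equation}

Let $a$ be a letter, let $w$ be admissible for $V_i$, and let $B$ be a Borel set with $aB\subset S_w$. Put $\theta=\nu_w(\Sigma_a)$. If $\theta=0$, then $\kappa_x(aB)=0$. If $\theta>0$, then $wa$ is admissible, $A_aT_w=\theta^{1/p}T_{wa}$, and $\nu_w(a\,\cdot\,)=\theta\nu_{wa}$. So \eqref{eqn43} gives $D_{wa}(A_ax)(\omega)=\theta^{1/p}D_wx(a\omega)$ for $\nu_{wa}$-a.e. $\omega$. Therefore
\[\kappa_x(aB)=\int_B\n_i\big(D_{wa}A_ax\big)^p\,d\nu_{wa}\le\kappa_{A_ax}(B).\]
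The set $S\cap\Sigma_a$ is a countable disjoint union of such sets $aB$. Summing over these and over $a$ proves \eqref{eqn46}.

By \eqref{eqn46}, the sums $\sum_{u\in W_n}\kappa_{A_ux}(\Sigma)$ increase with $n$. They are at most $C\|x\|^p$. So
\[\n(x)^p=\lim_{n\to\infty}\sum_{u\in W_n}\kappa_{A_ux}(\Sigma)\]
defines a member of $\mcN$. Let $v\in V_i$. If $u$ is not admissible, then $A_uv=0$. If it is, then $D_u(T_uv)=v$, and $\kappa_{T_uv}$ is carried by $S_u$. Thus $\kappa_{A_uv}(\Sigma)=\mu_{V_i}(\Sigma_u)\n_i(v)^p$ in both cases, and $\n=\n_i$ on $V_i$.

If $p=2$ and the $\n_i^2$ are quadratic, then so are $x\mapsto\kappa_x(\Sigma)$ and $\n^2$. The converse is obvious. \qed\vspace{0.2cm}

\noindent\textbf{Remark.} If $\n\in\mcN$ vanishes on all $V_j$ with $j\neq i$, then by \eqref{eqn44} and the Claim its measures are carried by $B^i=\bigcup_uuS^i$. Indeed, they vanish on $S^j$, and hence on $uS^j$, for $j\ne i$. For the same reason they vanish on $B^j$. So seminorms belonging to different indices have mutually singular measures.

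\section{Tightness of blow-ups}\label{sec5}
In this section, we verify (\textbf{T}) and complete the proof of the main theorem.

\begin{theorem}\label{thm51}
Assume (\textbf{F}), and let $\mcE$ be a self-similar $p$-energy satisfying (\textbf{P}), (\textbf{C}) and (\textbf{U}). Then (\textbf{T}) holds.
\end{theorem}

We keep these assumptions in the next two lemmas, with $R$ as in (\textbf{P}). For $f\in\mcC$, define the \emph{defect} of $f$ at $w$ by
\[\delta_w(f)=\sup\big\{\mcE_{J_1(w)}(f)-\mcE_{J_1(w)}(f+\varphi):\varphi\text{ is localized at }w\big\}\ge0.\]
The first lemma is a version of Cheeger's asymptotic minimality \cite{Ch}.

\begin{lemma}\label{lemma52}
For every $f\in\mcC$, we have $\sum_{w\in W_n}\delta_w(f)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Split $W_n$ into a bounded number of classes, in each of which the sets $J_1(w)$ are pairwise disjoint. Let $I_n$ be a class with the largest sum of defects. For $w\in I_n$, choose $\varphi_w$ localized at $w$ that lowers the energy by at least $\delta_w(f)/2$.

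Truncate $f+\varphi_w$ on $U_1(w)$ to the range of $f$ on $U_1(w)$. This does not raise the energy of any cell and keeps $\varphi_w$ localized. So we may assume that $\|\varphi_w\|_\infty\le\Osc(f|_{U_1(w)})$. Then $g_n=f+\sum_{w\in I_n}\varphi_w$ converges uniformly to $f$, and
\[\mcE(g_n)\le\mcE(f)-\frac12\sum_{w\in I_n}\delta_w(f).\]
Lower semicontinuity finishes the proof.
\end{proof}

\begin{lemma}\label{lemma53}
Let $f_j\in\mcC$, and let $w_j$ be words such that
\[\sup_jr_{w_j}\mcE_{J_R(w_j)}(f_j)<\infty,\qquad r_{w_j}\delta_{w_j}(f_j)\to0.\]
Then a subsequence of $f_j\circ F_{w_j}$ converges in $X$.
\end{lemma}
\begin{proof}
We may assume that all $w_j$ have the type of one word $w$. Put $J=J_1(w)$ and $S_j=F_{w_j}\circ F_w^{-1}$. Subtracting constants, we may assume that $f_j\circ F_{w_j}$ has mean zero. Choose $\chi\in\mcC$ equal to $1$ on $U_1(w)$ and to $0$ on the cells outside $J_2(w)$. Let $g_j\in\mcC$ be $\chi\cdot(f_j\circ S_j)$ on $U_2(w)$, and zero elsewhere.

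The energies $\mcE_J(g_j)$ are bounded. By transplanting, $\delta_w(g_j)=r_w^{-1}r_{w_j}\delta_{w_j}(f_j)\to0$. By (\textbf{P}), the means of $g_j$ on the cells of $J$ are bounded. So by (C1) we may assume that $g_j$ converges in $L^p(U_1(w),\mathsf m)$.

Fix $\varepsilon>0$. For indices $j,l$, put $u=g_l-g_j$. Let $\eta$ be given by (C2) for $u$, with $H=K_w$ and $O=O_w$, and put $I_{jl}=\int|u|^p\,d\Gamma(\eta)$. Since $\Gamma(u)(O_w)\le\mcE_J(u)$, we have
\begin{equation}\label{eqn51}
\limsup_{j,l\to\infty}I_{jl}\le C\varepsilon,
\end{equation}
with $C$ independent of $\varepsilon$.

We compare $g_j$ and $g_l$ with $h=g_j+\frac12\eta u$ and $h'=g_l-\frac12\eta u$. Let $v$ run over the words of length $n$ that extend a word of $J$, and put $t_v=\frac12\eta(z_v)$. By \eqref{eqn23}, up to errors whose $\ell^p$ norm over $v$ tends to zero as $n\to\infty$,
\[\begin{aligned}
A_vh&=A_v\big((1-t_v)g_j+t_vg_l\big)+\tfrac12u(z_v)A_v\eta,\\
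A_vh'&=A_v\big(t_vg_j+(1-t_v)g_l\big)-\tfrac12u(z_v)A_v\eta.
\end{aligned}\]
Also $\sum_v|u(z_v)|^p\|A_v\eta\|^p\to I_{jl}$. By convexity, the $p$-th powers of the norms of the two first terms add up to at most $\|A_vg_j\|^p+\|A_vg_l\|^p$. If $v$ extends $w$, then $t_v=\frac12$, and they add up to exactly $2\|A_v\frac{g_j+g_l}2\|^p$. Put
\[\Delta_{jl}=\|A_wg_j\|^p+\|A_wg_l\|^p-2\big\|A_w\tfrac{g_j+g_l}2\big\|^p\ge0.\]
By Minkowski's inequality and the boundedness of the energies, letting $n\to\infty$ gives
\[\mcE_J(h)+\mcE_J(h')\le\mcE_J(g_j)+\mcE_J(g_l)-\Delta_{jl}+C\big(I_{jl}^{1/p}+I_{jl}\big).\]
The function $\eta u$ is localized at $w$, so
\[\Delta_{jl}\le\delta_w(g_j)+\delta_w(g_l)+C\big(I_{jl}^{1/p}+I_{jl}\big).\]
Since $\varepsilon$ in \eqref{eqn51} is arbitrary, $\Delta_{jl}\to0$. By (\textbf{U}), $g_j\circ F_w=f_j\circ F_{w_j}$ is a Cauchy sequence in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm51}]
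Fix $C_0,\varepsilon>0$. Call a pair $(f,w)$ with $f\in\mcC$ \emph{$\theta$-good} if $A_wf\ne0$ and
\[\mcE_{J_R(w)}(f)\le C_0\|A_wf\|^p,\qquad\delta_w(f)\le\theta\|A_wf\|^p.\]
There are $\theta>0$ and a finite subset $Y$ of the unit ball, containing $0$, such that $\dist(A_wf/\|A_wf\|,Y)\le\varepsilon$ for all $\theta$-good pairs. Otherwise we could choose inductively $\frac1j$-good pairs $(f_j,w_j)$, normalized by $\mcE(f_j\circ F_{w_j})=1$, for which the vectors $f_j\circ F_{w_j}$ are at mutual distances greater than $\varepsilon$. This contradicts Lemma \ref{lemma53}.

Let $M=\sup_w\#J_R(w)$ and $f\in\mcC$. For $w\in W_n$, the number $\dist(A_wf,\|A_wf\|Y)$ is at most $\varepsilon\|A_wf\|$ if $(f,w)$ is $\theta$-good, and at most $\|A_wf\|$ in any case. Hence
\[\sum_{w\in W_n}\dist\big(A_wf,\|A_wf\|Y\big)^p\le\Big(\varepsilon^p+\frac M{C_0}\Big)\|f\|^p+\frac1\theta\sum_{w\in W_n}\delta_w(f).\]
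The last term tends to zero by Lemma \ref{lemma52}. This proves the inequality in (\textbf{T}) for $f\in\mcC$, with $\delta=\varepsilon^p+M/C_0$. It extends to $X$ by \eqref{eqn21}, because $y\mapsto\dist(y,\|y\|Y)$ is $2$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm41}]
By Proposition \ref{prop32}, we may choose the norm of $X$ to come from an energy with (\textbf{P}), (\textbf{C}) and (\textbf{U}). By Theorem \ref{thm51}, Theorem \ref{thm43} applies. If $\n\in\mcN$ restricts to a norm on every $V_i$, then $\n\ge c\|\cdot\|$ on these spaces for some $c>0$, and hence on $X$. So the tuples of norms correspond exactly to the equivalent norms in $\mcN$. By Proposition \ref{prop32} (b), these are the members of $\mfE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro42}]
If $G_i$ is transitive, the invariant norms on $V_i$ are the multiples of $\|\cdot\|$. Let $\n_i\in\mcN$ equal $\|\cdot\|$ on $V_i$ and vanish on the other $V_j$. The first assertion of (b) follows from Theorem \ref{thm41} and the remark after the proof of Theorem \ref{thm43}.

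Suppose that $G_i$ is not transitive, so that $\dim V_i\geq2$. Fix an invariant Euclidean norm $|\cdot|$ on $V_i$. Averaging a smooth function that separates two orbits, we get a smooth nonconstant $G_i$-invariant function $h$ on the unit sphere. The sphere is connected, so the powers $h^j$ are linearly independent. For each $j$ and small $t$, the function $|v|^p\big(1+th^j(v/|v|)\big)$ is the $p$-th power of an invariant norm. This completes (b), and (a) follows.

For (c), decompose $V_i$ into isotypic components. By Schur's lemma, the invariant inner products on a component of multiplicity $k$ are the positive definite Hermitian $k\times k$ matrices over the commutant of its irreducible representation, which is $\R$, $\mathbb C$ or $\mathbb H$.
\end{proof}

\section{The dimension of flats}\label{sec6}
In this section, we bound $\dim V_i$ in the regular case. The \emph{Ahlfors regular conformal dimension} $\dim_{AR}K$ is the infimum of all $q$ such that $K$ carries an Ahlfors $q$-regular metric quasisymmetric to the Euclidean one. Under (\textbf{F}), it lies between $1$ and the Hausdorff dimension of $K$.

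\begin{theorem}\label{thm61}
Assume (\textbf{F}), and let $\mcE$ be a regular self-similar $p$-energy. Then every flat $V$ satisfies $\dim V\le\dim_{AR}K$.
\end{theorem}

\begin{corollary}\label{coro62}
If moreover $\dim_{AR}K<2$, then the regular self-similar $p$-energies with the factors $r_i$ are exactly the sums $\sum_{i=1}^mc_i\n_i^p$ with $c_i>0$. The energy is unique up to a constant factor if and only if no nonzero $\n\in\mcN$ vanishes on a nonconstant function in $\mcC$.
\end{corollary}
\begin{proof}
All $V_i$ are lines, so Corollary \ref{coro42} (b) applies. If $m=1$, then $\mcN$ consists of the multiples of the norm. If $m\ge2$, then $\n_1$ vanishes on $V_2$. Here $V_2$ consists of functions in $\mcC$, since $\mcC/\text{constants}$ is complete by (\textbf{R}) and lower semicontinuity.
\end{proof}

\noindent\textbf{Remark.} Related bounds on the martingale dimension, or index, of an energy are proved in \cite{Hi,EM,CM,Y2}. Our proof combines an integration by parts argument for the existence of densities, familiar from the Malliavin calculus, with Pansu's method \cite{Pa} of bounding conformal dimension from below.

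\begin{proof}[Proof of Theorem \ref{thm61}]
Flats do not change when $\mcE$ is replaced by another member of $\mfE$, so we may assume (\textbf{U}). Let $k=\dim V$. We may assume $k\geq 2$, and we put $k'=k/(k-1)$. Let $f=(f_1,\dots,f_k)\in\mcC^k$ represent a basis of $V$, and put $\n(\xi)=\|\xi\cdot f\|$ for $\xi\in\R^k$.\vspace{0.2cm}

\textit{Step 1: a minimizing flat.} Let $\xi_1,\xi_2,\dots$ be a dense sequence in $\R^k$ that contains the standard basis. By Lemma \ref{lemma52} and Chebyshev's inequality, there are admissible words $w_j$ such that
\[\sum_{v\in J_{R+1}(w_j)}\mu_V(\Sigma_v)\le C\mu_V(\Sigma_{w_j}),\qquad\sum_{l\le j}\sum_{v\in J_1(w_j)}\delta_v(\xi_l\cdot f)\le\frac{\mu_V(\Sigma_{w_j})}j.\]
We may assume that they all have the type of one word $w$. Put $J=J_1(w)$, $U=U_1(w)$, and
\[\Phi_j=\big(r_{w_j}\mu_V(\Sigma_{w_j})\big)^{-1/p}\big(f-f(z_{w_j})\big)\circ F_{w_j}\circ F_w^{-1}\quad\text{on }U.\]
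By Lemma \ref{lemma53} and (\textbf{R}), a subsequence converges to a map $\Phi:U\to\R^k$, uniformly on $U$ and in energy on each cell of $J$. For a function on $U$, we define its measure on $\bigcup_{v\in J}\Sigma_v$ cell by cell, as before. Passing to the limit, we find a measure $\mu$ on this set, with $\mu(\Sigma_w)>0$, such that for all $\xi\in\R^k$,
\begin{equation}\label{eqn61}
\mu_{\xi\cdot\Phi}=\n(\xi)^p\mu,\qquad\mcE_J(\xi\cdot\Phi)\le\mcE_J(\xi\cdot\Phi+\varphi)\quad\text{for all $\varphi$ localized at $w$}.
\end{equation}
Functions on $U$ will be integrated against $\mu$ by composing them with $\pi$.\vspace{0.2cm}

\textit{Step 2: integration by parts.} For $\zeta$ localized at $w$, let $|\nabla\zeta|^p$ be the density with respect to $\mu$ of the absolutely continuous part of $\mu_\zeta$. We claim that
\begin{equation}\label{eqn62}
\Big|\int\zeta\,\partial_j\psi(\Phi)\,d\mu\Big|\le C\int|\psi(\Phi)|\,|\nabla\zeta|\,d\mu,\qquad\psi\in C^1(\R^k),\ 1\le j\le k,
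\end{equation}
where $C$ depends only on $\n$ and $p$.

By approximation, we may take $\psi$ to be a polynomial. Apply \eqref{eqn23} on the cells of level $n$, and let $n\to\infty$. Martingale convergence with respect to $\mu+\mu_\zeta$ gives
\[\mcE_J\big(\xi\cdot\Phi+t\zeta\psi(\Phi)\big)\le\int\Big(\n\big(\xi+t\zeta\nabla\psi(\Phi)\big)+|t|\,|\psi(\Phi)|\,|\nabla\zeta|\Big)^pd\mu+O(|t|^p),\]
where the last term comes from the singular part of $\mu_\zeta$. By \eqref{eqn61}, the left side is at least $\int\n(\xi)^p\,d\mu$. Choose $\xi\ne0$ at which $\n$ is differentiable, and let $t\to0$ from both sides. We get
\[\Big|\int\zeta\,\nabla\n(\xi)\cdot\nabla\psi(\Phi)\,d\mu\Big|\le\int|\psi(\Phi)|\,|\nabla\zeta|\,d\mu.\]
Since $\n$ is a norm, the vectors $\nabla\n(\xi)$ span $\R^k$. This proves \eqref{eqn62}.\vspace{0.2cm}

\textit{Step 3: an $\ell^{k'}$ bound.} Choose a $[0,1]$-valued $\eta$, localized at $w$, that equals $1$ on an open set $Z\supset K_w$. By \eqref{eqn62} with $\zeta=\eta$, the distributional gradient of the compactly supported measure $\Phi_*(\eta\mu)$ on $\R^k$ is a finite measure. By mollification and the Gagliardo--Nirenberg--Sobolev inequality, $\Phi_*(\eta\mu)$ has a density $u\in L^{k'}(\R^k)$.

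For $n\ge|w|$, let $Z_n$ be the set of $v\in W_n$ with $K_v\subset Z$. Each such $v$ extends a word of $J$. The measure $\Phi_*(\mu|_{\Sigma_v})$ has a density $u_v$, and $\sum_{v\in Z_n}u_v\le u$. By (\textbf{R}) and \eqref{eqn61}, $u_v$ is supported in a ball of radius $C(r_v\mu(\Sigma_v))^{1/p}$. So H\"older's inequality gives $\mu(\Sigma_v)\lesssim(r_v\mu(\Sigma_v))^{1/p}\|u_v\|_{k'}$. Therefore, uniformly in $n$,
\begin{equation}\label{eqn63}
\sum_{v\in Z_n}\Big(r_v^{-1/p}\mu(\Sigma_v)^{1-1/p}\Big)^{k'}\lesssim\sum_{v\in Z_n}\|u_v\|_{k'}^{k'}\le\|u\|_{k'}^{k'}.
\end{equation}

\textit{Step 4: conclusion.} Suppose that $K$ carries a $q$-regular metric $\varrho$, quasisymmetric to the Euclidean one, with $q<k$. Put $d_v=\diam_\varrho U_1(v)$ for $v\in W_n$. By quasisymmetry, for some $c>0$ the $\varrho$-ball of radius $cd_v$ about $z_v$ lies in the Euclidean ball of radius $\ell^n\diam K$ about $z_v$. These Euclidean balls have bounded overlap by the open set condition. Hence $\sum_{v\in W_n}d_v^q\lesssim1$. Since $\max_{v\in W_n}d_v\to0$, we get $\sum_{v\in W_n}d_v^k\to0$.

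Let $g\ge0$ be a $\varrho$-Lipschitz function, equal to $1$ on $K_w$, with compact support in $Z$. Put $g_n=\sum_{v\in W_n}g(z_v)\psi_v$, as in Lemma \ref{lemma31}. Then $g_n\to g$ uniformly, and $\mcE(g_n\circ F_v)\lesssim d_v^p$. For large $n$, $g_n$ vanishes on all cells outside $Z_n$, so it is localized at $w$. Apply \eqref{eqn62} with $\zeta=g_n$, $\psi(y)=y_1$ and $j=1$. Using H\"older's inequality twice and \eqref{eqn63},
\[\int g_n\,d\mu\lesssim\int|\nabla g_n|\,d\mu\lesssim\sum_{v\in Z_n}d_v\,r_v^{-1/p}\mu(\Sigma_v)^{1-1/p}\lesssim\Big(\sum_{v\in W_n}d_v^k\Big)^{1/k}\to0.\]
But the left side tends to $\int g\,d\mu\ge\mu(\Sigma_w)>0$, a contradiction.
\end{proof}

\section{Examples}\label{sec7}
In this short section, we apply the classification in three settings.

\subsection{Cubes}
Let $K=[0,1]^d$, with the $2^d$ homotheties of ratio $\frac12$, $r_i=2^{d-p}$, and the usual $p$-energy. The linear functions form a flat whose measure is Lebesgue measure. Every flat has dimension at most $d$, since gradients lie in $\R^d$, and no flat is disjoint from this one. So we may take $m=1$ and $V_1=(\R^d)^*$. All $T_w$ are the identity, so $G_1=\{\pm I\}$. Thus $\mfE$ consists exactly of the functionals $\int\n(\nabla f)^p\,dx$.

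If we compose the homotheties with symmetries of the cube, then $G_1$ becomes the group generated by $-I$ and the action of these symmetries on linear functions. So the groups in Theorem \ref{thm41} cannot be omitted. Taking $p>d$ shows that Theorem \ref{thm61} is sharp.

\subsection{Carpets}
By Lemma \ref{lemmaa2}, Theorem \ref{thm41} and Corollary \ref{coro42} hold on every generalized Sierpinski carpet in the sense of \cite{BB,BBKT}, in every dimension and for every $p\in(1,\infty)$. The energies classified need not have any symmetry.

Now let $K$ be any connected planar set obtained by keeping some, but not all, squares of a regular subdivision of the unit square, and let the $r_i$ be equal. Then (\textbf{F}) holds and $\dim_{AR}K<2$. So the regular self-similar $p$-energies, if there are any, make up an orthant.

\subsection{P.c.f. sets}
Condition (\textbf{F}) is not needed for the energies of \cite{CGQ}. There $X$ is separable and uniformly convex, and the piecewise $p$-harmonic functions are dense in it, by \cite[Proposition 5.3]{CGQ} and its proof. If $x$ is piecewise harmonic, then $A_wx$ is harmonic for all long words $w$. By uniform convexity, a harmonic function depends continuously in $X$ on its finitely many boundary values. So the harmonic functions of norm one form a compact set, and (\textbf{T}) follows by density. Hence Theorem \ref{thm43} applies for arbitrary contraction ratios and factors, regular or not.

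\appendix
\section{Sufficient conditions for (\textbf{P}) and (\textbf{C})}\label{appA}
In this appendix, we check the two cases mentioned in Section \ref{sec3}.

\begin{lemma}\label{lemmaa1}
Assume (\textbf{F}). A regular self-similar $p$-energy satisfies (\textbf{P}) and (\textbf{C}).
\end{lemma}
\begin{proof}
We have $\Osc(f\circ F_w)^p\lesssim r_w\mu_f(\Sigma_w)$. Comparing the means on two neighboring cells with the value at a common point gives (\textbf{P}) with $R=1$. The Arzel\`a--Ascoli theorem gives (C1).

For (C2), take any $[0,1]$-valued $\eta\in\mcC$ with $\eta=1$ on $H$ and $\supp\eta\subset O$. For large $n$, the cells of level $n$ that meet $\supp\eta$ lie in $O$. Therefore
\[\sup_{\supp\eta}|f|^p\lesssim(\max_ir_i)^n\,\Gamma(f)(O)+N^n\int_O|f|^p\,d\mathsf m.\]
The measure $\Gamma(\eta)$ is finite and is carried by $\supp\eta$, so it remains to take $n$ large.
\end{proof}

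For carpets we rely on the following results. By Murugan \cite[Theorems 4.2 and 4.7--4.9]{Mu}, which extends \cite{MS}, every generalized Sierpinski carpet carries, for each $p$, a self-similar $p$-energy with equal factors $r_i=N\ell^\beta$, where $\beta\geq p$. It is defined on a reflexive Sobolev space $\mathcal F\subset L^p(K,\mathsf m)$ in which $\mcC=\mathcal F\cap C(K)$ is dense. It satisfies a capacity upper bound, and the Poincar\'e inequality
\begin{equation}\label{eqna1}
\int_B|f-f_B|^p\,d\mathsf m\lesssim s^\beta\,\Gamma(f)(\Lambda B)
\end{equation}
for balls $B$ of radius $s$. Here $f_B$ is the mean on $B$, and $\Lambda\geq2$ is a constant.

By Eriksson-Bique \cite{EB}, these two estimates imply the cutoff Sobolev inequality. By its self-improvement \cite{AB,Y1}, for every ball $B$ and $\theta>0$ there are $C>0$ and a $[0,1]$-valued $\psi\in\mathcal F$, equal to $1$ on $B$ and to $0$ off $2B$, such that
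\begin{equation}\label{eqna2}
\int|f|^p\,d\Gamma(\psi)\le\theta\,\Gamma(f)(\Lambda B)+C\int_{\Lambda B}|f|^p\,d\mathsf m,\qquad\forall f\in\mcC.
\end{equation}

\begin{lemma}\label{lemmaa2}
This energy satisfies (\textbf{P}) and (\textbf{C}).
\end{lemma}
\begin{proof}
Carpets are quasiconvex. So the cells of level $n$ that meet a ball of radius $C\ell^n$ about $z_w$ belong to $J_R(w)$, for some $R$ depending on $C$. Then \eqref{eqna1} gives (\textbf{P}). It also gives $\sum_{w\in W_n}\int_{K_w}|f-\bar f_w|^p\,d\mathsf m\lesssim\ell^{n\beta}\mcE(f)$, which implies (C1).

For (C2), we first approximate the function $\psi$ in \eqref{eqna2} by continuous ones. Take $[0,1]$-valued $\psi_j\in\mcC$, bounded in $\mathcal F$, that converge to $\psi$ in $L^p$. Take $[0,1]$-valued $\chi,\chi'\in\mcC$ such that $\chi=1$ on $\frac12B$, $\chi=0$ off $B$, $\chi'=0$ on $2B$, and $\chi'=1$ off $3B$. The functions $(1-\chi-\chi')\psi_j+\chi$ take values in $[0,1]$, equal $1$ on $\frac12B$, and vanish off $3B$. They are bounded in $\mathcal F$ by \eqref{eqn22}, and converge to $\psi$ in $L^p$. By Mazur's lemma, convex combinations of them converge to $\psi$ in $\mathcal F$. For a given $f\in\mcC$, which is bounded, one of these combinations satisfies \eqref{eqna2} with the right side doubled. (If the right side is zero, then $f=0$ on $\Lambda B$; we may assume $\Lambda\ge4$, and the inequality is then trivial.)

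Now cover $H$ by finitely many balls $\frac12B_1,\dots,\frac12B_k$ with $\Lambda B_j\subset O$. Let $\eta$ be the minimum of $1$ and the sum of the corresponding continuous functions. Its energy measure is at most $k^{p-1}$ times the sum of theirs. Choosing $\theta=\varepsilon/(2k^p)$ gives (C2).
\end{proof}

\end{document}
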